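# Nearly optimal coresets for geometric prototypes and Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Liu showed that the geometric prototype problem for $k$-point patterns in $\mathbb R^d$ has coresets of size $O(kd\,\varepsilon^{-2}\log(kd/\varepsilon))$. We prove that $\tilde O(k\varepsilon^{-2})$ patterns suffice in every dimension, even for arbitrary point masses and any fixed power of a Wasserstein distance. We also prove a nearly matching lower bound of $k^{1-o(1)}\varepsilon^{-2}$ whenever $\varepsilon\le(\log k)^{-\omega(1)}$. A lower bound polynomial in $k$ already holds in $\mathbb R^3$. The lower bounds come from locally decodable codes.

## 1. Introduction

Fix reals $p,z\ge1$. Let $W=W_p$ be the $p$-Wasserstein distance on $\mathbb R^d$ with the Euclidean norm $|\cdot|$. We consider two models.

* In the **weighted model**, inputs and queries are probability measures with at most $k$ atoms.
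* In the **uniform model**, they are uniform measures on $k$-point multisets, called patterns.

An **$\varepsilon$-coreset** for inputs $\mu_1,\dots,\mu_n$ is a vector $w\in\mathbb R^n$ such that every query $\nu$ satisfies
$$\Big|\sum_i (w_i-1)\,W(\mu_i,\nu)^z\Big|\le\varepsilon\sum_i W(\mu_i,\nu)^z .$$
Its size is the number of nonzero weights. Our upper bounds give nonnegative weights, and our lower bounds allow arbitrary real weights.

The **geometric prototype problem** of Ding and Liu [DL] is the uniform model with $p=z=2$. Its cost is
$$\mathcal M(P,Q)=\min_\pi\sum_{l=1}^k|p_l-q_{\pi(l)}|^2=k\,W_2(P,Q)^2 .$$

Logarithms are to base 2. The positive constants $c,C$ may depend on $p,z$ and may change between occurrences.

### Previous results

* Ding and Liu [DL] obtain size $O(kd\,\varepsilon^{-2}\log(kd/\varepsilon))$ for queries in a ball around an approximate solution. Integer masses of total $M$ cost an extra $O(k\varepsilon^{-2}\log M)$. After a random projection they state the bound $\tilde O(k\varepsilon^{-4})$, which hides a factor $\log n$.
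* Izzo, Silwal and Zhou [ISZ] obtain $\mathrm{poly}(k,d)\,\varepsilon^{-2}$ in the weighted model with $z=p$.
* Braverman et al. [B+] obtain $\tilde O(kd\,\varepsilon^{-2})$ in the uniform model with $z=1$.

Terminal embeddings [NN, BJKW] are the standard way to replace $d$ by $\tilde O(\varepsilon^{-2})$. The benchmark is therefore $\tilde O(k\varepsilon^{-2}\min\{d,\varepsilon^{-2}\})$.

The case $k=1$ gives a lower bound of $\Omega(\varepsilon^{-2})$; see [CLSS]. I know of no earlier lower bound that grows with $k$. The recent tight bounds for ordinary and capacitated clustering [HHLX, PSS] concern coresets of single points and do not transfer to patterns. Indeed, $k$-means needs $\Omega(k\varepsilon^{-4})$ points for large $k$, while Theorem 1 has exponent 2.

### New results

**Theorem 1.** Let $0<\varepsilon<1/2$. Using $n$ evaluations of $W$, one can compute with probability at least $4/5$ an $\varepsilon$-coreset of size

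* **(a)** $O\big(k\,\varepsilon^{-2}\log(k/\varepsilon)\log(1/\varepsilon)\big)$, in both models and every dimension;
* **(b)** $O(kd\,\varepsilon^{-2})$, in the uniform model.

**Theorem 2.** For all large $k$, there are uniform instances, of unrestricted dimension, for which every $\varepsilon$-coreset has size at least

* **(a)** $c\,k\,2^{-14\sqrt{\log k}}\,\varepsilon^{-2}$, if $\varepsilon\le c\,2^{-4\sqrt{\log k}}$;
* **(b)** $k^{1-\beta}\varepsilon^{-2}$, if $\varepsilon\le(\log k)^{-B}$, where $\beta>0$ is any constant and $B=B(\beta)$;
* **(c)** $\exp\big(c(\log\log k)^2/\log\log\log k\big)\,\varepsilon^{-2}$, if $\varepsilon\le c$.

**Theorem 3.** Fix $d\ge3$, $\beta>0$ and $A\ge1$. There is a constant $B$ such that, for all large $k$ and $k^{-A}\le\varepsilon\le(\log k)^{-B}$, some geometric prototype instance in $\mathbb R^d$ requires coresets of size
$$k^{\frac{d-1}{d+1}-\beta}\,\varepsilon^{-2}.$$

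Theorem 1(a) removes the factor $\min\{d,\varepsilon^{-2}\}$ from the benchmark. In the range of Theorem 2(a), it is optimal up to a factor $2^{O(\sqrt{\log k})}\log^2(1/\varepsilon)$. For example, when $\varepsilon$ is any fixed negative power of $k$, the optimal size is $k^{1\pm o(1)}\varepsilon^{-2}$. The bounds do not match for constant $\varepsilon$; Section 5 discusses this.

### Sources of ideas

The upper bound uses sensitivity sampling [LS, DL], chaining over sparse approximations [CLSS], and recentring at a nearest data point [NN]. Sharing one squared-norm budget among all scales is in the spirit of [vH].

The parity gadget in the lower bounds is of the kind used by Verbin and Yu [VY]. Briët, Dvir and Gopi [BDG] related locally decodable codes to failures of uniform convergence. Andoni, Naor and Neiman [ANN] used densely sampled curves as cheap wires for $W_2$.

## 2. Proof of Theorem 1

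### 2.1 The algorithm

Write $\mathrm{cost}(\nu)=\frac1n\sum_iW(\mu_i,\nu)^z$.

1. Choose an input $\alpha$ uniformly at random and compute $r_i=W(\mu_i,\alpha)$. If all $r_i$ vanish, one input is an exact coreset. Otherwise rescale so that $\mathrm{cost}(\alpha)=1$.
2. Draw $m$ independent indices with probabilities $\pi_i=(1+r_i^z)/(2n)$. Each draw of $i$ adds $1/(m\pi_i)$ to $w_i$.

Before rescaling, the triangle inequality gives $\mathbb E\,\mathrm{cost}(\alpha)\le2^z\inf_\nu\mathrm{cost}(\nu)$. So with probability at least $9/10$ we have $\mathrm{cost}(\alpha)\le10\cdot2^z\inf_\nu\mathrm{cost}(\nu)$. Fix such an $\alpha$.

For a query $\nu$, put $\rho=W(\alpha,\nu)$. Since $\rho^z\le2^{z-1}(1+\mathrm{cost}(\nu))$ and $\mathrm{cost}(\nu)\ge c$,
$$(1+\rho)^z\le C\,\mathrm{cost}(\nu).\tag{1}$$
Define
$$g_\nu(i)=\frac{W(\mu_i,\nu)}{(1+r_i)(1+\rho)}\in[0,1],\qquad \kappa_i=\frac{(1+r_i)^z}{n\pi_i}\le2^z,\qquad f_\nu(i)=\kappa_i\,g_\nu(i)^z .$$
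The mean of $f_\nu$ under $\pi$ is $\mathrm{cost}(\nu)/(1+\rho)^z$, and its sample mean is the coreset's estimate of that quantity. By (1) and symmetrization, the expected maximum relative error is at most $C\,\mathbb E\mathfrak R$, where
$$\mathfrak R=\mathbb E_\sigma\sup_\nu\Big|\frac1m\sum_{i=1}^m\sigma_if_\nu(i)\Big| .$$
Here the sampled inputs are relabelled $1,\dots,m$, and the $\sigma_i$ are independent random signs. By Markov's inequality it suffices to prove $\mathfrak R\le c\varepsilon$ for every fixed sample.

Distant queries are easy to handle. Since $|W(\mu_i,\nu)-(1+\rho)|\le1+r_i$,
$$\Big|g_\nu(i)-\frac1{1+r_i}\Big|\le\frac1{1+\rho}.\tag{2}$$

**Proof of (b).** The triangle inequality gives $\|g_\nu-g_{\nu'}\|_\infty\le2W(\nu,\nu')$. Let $0<\delta\le1$. After reordering its points, a uniform query with $\rho\le1/\delta$ lies within $1/\delta$ of $\alpha$ in the norm $(k^{-1}\sum_l|v_l|^p)^{1/p}$ on $\mathbb R^{kd}$. This norm dominates $W$, and the ball has a $\delta$-net of size $(3/\delta^2)^{kd}$.

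By (2), one more vector covers all other queries. So $\{f_\nu\}$ has a $C\delta$-cover in $\ell_\infty$ of size $1+(3/\delta^2)^{kd}$. Dudley's entropy integral gives $\mathfrak R\le C\sqrt{kd/m}$. ∎

### 2.2 A progressive description of a query

**Lemma 4.** Fix the sample and an integer $J\ge2$, and put $\eta=2^{-J}$. There are an alphabet $\Sigma$ of size at most $(2mk/\eta)^C$ and a map $s\mapsto G_s\in[0,1]^m$ on strings with the following property. Every weighted query $\nu$ has a string of $J$ blocks, each ended by a separator symbol, whose $j$-block prefixes $s_j$ satisfy
$$\|G_{s_j}-g_\nu\|_\infty\le C2^{-j}\quad(1\le j\le J),\qquad\sum_{j=1}^J4^{-j}|s_j|\le Ck .$$

**Proof.** If $\rho>1/\eta$, use a special symbol followed by $J$ separators, and decode by (2). Assume now that $\rho\le1/\eta$.

Let $Z$ be the union of the supports of $\alpha$ and the sampled inputs, so $|Z|\le(m+1)k$. An optimal vertex of the transportation polytope of $\alpha$ and $\nu$ has fewer than $2k$ positive entries. So, with fewer than $2k$ indices $l$,
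$$\alpha=\sum_l\lambda_l\delta_{a_l},\qquad\nu=\sum_l\lambda_l\delta_{q_l},\qquad t_l=|q_l-a_l|,\qquad\sum_l\lambda_lt_l^p=\rho^p .$$

*Step 1: remove displacements at scales absent from the data.* Call $l$ **active** if $t_l>0$ and some $x_l\in Z$ satisfies
$$b_l:=|x_l-a_l|\in[\eta t_l,\;t_l/\eta].$$

Suppose $l$ is inactive and $x\in Z$. The smaller of $|x-a_l|$ and $t_l$ is at most $\eta$ times the larger. Hence both $|x-q_l|$ and $(|x-a_l|^p+t_l^p)^{1/p}$ are within a factor $1\pm\eta$ of the larger.

Let $\nu_1$ be $\nu$ with each inactive $q_l$ replaced by $a_l$, and let $U^p=\sum_{l\text{ inactive}}\lambda_lt_l^p$. Every transport plan sends mass exactly $\lambda_l$ to index $l$. Therefore
$$\big(W(\mu_i,\nu_1)^p+U^p\big)^{1/p}=(1\pm C\eta)\,W(\mu_i,\nu).$$

*Step 2: round the scalars.* For each active $l$, do the following.

* Round $\lambda_l$ down to a multiple $\lambda_l'$ of $\theta_l=(\eta^2/b_l)^p/(2k)$, and return the excess mass to $a_l$. We have $\theta_lt_l^p\le\eta^p/(2k)$ and $\lambda_l/\theta_l\le2k\eta^{-4p}$.
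* Let $y_l$ be a point of $Z$ nearest to $q_l$. Move $q_l$ straight towards $y_l$ until their distance is a multiple of $\eta^2b_l$. Call the new point $q_l'$ and the new distance $\tau_l$. The move has length at most $\eta t_l$, and $y_l$ remains a nearest point. Since $\tau_l\le t_l$, we have $\tau_l/(\eta^2b_l)\le\eta^{-3}$.

The resulting measure $\nu_2=\alpha+\sum_{l\text{ active}}\lambda'_l(\delta_{q'_l}-\delta_{a_l})$ satisfies $W(\nu_1,\nu_2)\le\eta+\eta\rho$. Round $U$ and $\rho$, which are both at most $1/\eta$, down to multiples $U',\rho'$ of $\eta$. Then
$$\Big|W(\mu_i,\nu)-\big(W(\mu_i,\nu_2)^p+U'^p\big)^{1/p}\Big|\le C\eta(1+r_i)(1+\rho).\tag{3}$$

The first block begins with a header of $O(k)$ symbols. It lists $U'/\eta$ and $\rho'/\eta$. For each active $l$, it lists $a_l,x_l,y_l\in Z$ and the integers $\lambda'_l/\theta_l$ and $\tau_l/(\eta^2b_l)$. The header determines $\nu_2$ except for the unit vectors $v_l=(q'_l-y_l)/\tau_l$ with $\tau_l>0$.

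*Step 3: describe the directions.* Start with approximations $u_l=0$. In round $j=1,\dots,J$, repeat the following perceptron step while possible. Find $l$ and $x\in Z\setminus\{y_l\}$ such that $e=(x-y_l)/|x-y_l|$ satisfies
$$|\langle e,v_l-u_l\rangle|>2^{-j}.$$
Add $\pm2^{-j}e$ to $u_l$, with the sign of this inner product, and append the symbol $(l,x,\pm)$. End each round with a separator.

A step in round $j$ decreases $|v_l-u_l|^2$ by at least $4^{-j}$. If round $j$ has $n_j$ steps, it follows that $\sum_j4^{-j}n_j\le2k$. Since $|s_j|\le Ck+j+\sum_{j'\le j}n_{j'}$, we get $\sum_j4^{-j}|s_j|\le Ck$.

*Decoding.* If $\tau_l=0$, then $q'_l$ is known. Otherwise, for $x\in Z$,
$$|x-q_l'|^2=|x-y_l|^2+\tau_l^2-2\tau_l\langle x-y_l,v_l\rangle .$$
Because $y_l$ is nearest, $\tau_l\le|x-q_l'|$ and $|x-y_l|\le2|x-q'_l|$. Replacing $v_l$ by the value of $u_l$ after round $j$ therefore changes the right side by at most $4\cdot2^{-j}|x-q'_l|^2$. The square root of its positive part estimates $|x-q'_l|$ with relative error at most $4\cdot2^{-j}$.

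So $s_j$ determines all masses of $\nu_2$ exactly, and all distances from $Z$ to its atoms with this relative error. Solving the transportation problem with the estimated distances gives $\widehat W_i=(1\pm4\cdot2^{-j})\,W(\mu_i,\nu_2)$. Set
$$G_{s_j}(i)=\min\Big\{1,\ \frac{(\widehat W_i^p+U'^p)^{1/p}}{(1+r_i)(1+\rho')}\Big\}.$$
By (3) and $\eta\le2^{-j}$, the error is at most $C2^{-j}$. ∎

### 2.3 Proof of Theorem 1(a)

Let $F_s(i)=\kappa_iG_s(i)^z$, and let $F_{s_0}=0$ for the empty prefix $s_0$. A prefix $s=s_j$ determines both $j$ and $s_{j-1}$. It therefore determines $\Delta_s=F_{s_j}-F_{s_{j-1}}$, and Lemma 4 gives $\|\Delta_s\|_2\le C2^{-j}\sqrt m$.

For $u\ge0$, Hoeffding's inequality gives
$$\Pr\Big[|\langle\sigma,\Delta_s\rangle|>\|\Delta_s\|_2\sqrt{2\big(|s|\ln(2|\Sigma|)+u\big)}\Big]\le2e^{-u}(2|\Sigma|)^{-|s|}.$$
These bounds sum to at most $2e^{-u}$ over all nonempty strings. Outside this event, every query satisfies
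$$|\langle\sigma,f_\nu\rangle|\le Cm\eta+C\sqrt m\sum_{j=1}^J2^{-j}\Big(\sqrt{|s_j|\ln(2|\Sigma|)}+\sqrt u\Big).$$
By Cauchy–Schwarz and Lemma 4, $\sum_j2^{-j}\sqrt{|s_j|}\le C\sqrt{kJ}$. Integrating the tail yields
$$\mathfrak R\le C\eta+C\sqrt{\frac{kJ\log(2mk/\eta)}m}.$$
Take $\eta$ to be a sufficiently small constant times $\varepsilon$, and $m=Ck\varepsilon^{-2}\log(k/\varepsilon)\log(1/\varepsilon)$. ∎

## 3. Proof of Theorem 2

For a bit string $y$, write $y(S)=\bigoplus_{j\in S}y_j$. An **$(N,L,h)$-code** is a map $E:\{0,1\}^N\to\{0,1\}^L$ such that each $i\in[N]$ has $h$ pairwise disjoint *recovery sets* $S\subseteq[L]$ with
$$E(x)(S)=x_i\quad\text{for all }x .$$
Linear codes of this kind are called PIR codes [FVY].

### 3.1 From codes to hard instances

**Proposition 5.** Suppose an $(N,L,h)$-code exists with $2L\le k$, and put $\gamma=h/L$. For every $\varepsilon\le c\gamma$, some uniform instance requires $\varepsilon$-coresets of size $cN\gamma^2\varepsilon^{-2}$.

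**Proof.** Repeating the codeword multiplies $L$ and $h$ by the same factor. So we may assume $k/4\le L\le k/2$.

*A matching that computes parity.* For a set $S=\{j_1,\dots,j_r\}$, take vertices $(t,b)$ with $0\le t\le r$ and $b\in\{0,1\}$. For $a,b\in\{0,1\}$, the *potential edge* $(j_t,a,b)$ joins $(t-1,a)$ to $(t,b)$. Call all vertices *retained* except $(0,0)$ and $(r,0)$. There are $2r$ retained vertices.

A string $y$ selects the edges $(j,a,a\oplus y_j)$. They form two disjoint paths of $r$ edges, and the path from $(0,0)$ ends at $(r,y(S))$. Match selected edges to distinct retained endpoints. A path contributes $r-1$ matched pairs if neither of its ends is retained, and $r$ otherwise. So the maximum matching has size
$$2|S|-1+y(S).\tag{4}$$

*Inputs.* Let $T\ge1$ be an integer. Take orthonormal vectors $e^u_{j,a,b}$ for $u\in[T]$, $j\in[L]$ and $a,b\in\{0,1\}$. For each $(u,i)\in[T]\times[N]$, build a pattern $P_{u,i}$ as follows.

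Form a separate gadget for each of the $h$ recovery sets of $i$. For each retained vertex, take the sum of $e^u_{j,a,b}$ over its at most four incident potential edges. This gives at most $2L$ points. Pad with zero vectors to $k$ points. Finally, add to each point a multiple of a new basis vector, used nowhere else, so that its norm becomes 2.

*Queries.* For $x=(x^1,\dots,x^T)$ with $x^u\in\{0,1\}^N$, let $Q_x$ consist of the $2L$ unit vectors
$$q_{j,a}=T^{-1/2}\sum_{u=1}^Te^u_{j,\,a,\,a\oplus E(x^u)_j}$$
and $k-2L$ further new basis vectors.

*Costs.* Consider a point of $P_{u,i}$ and a point of $Q_x$. Their squared distance is $5-2/\sqrt T$ if they represent a retained vertex and an incident edge selected by $E(x^u)$. Otherwise it is 5. By (4),
$$W(P_{u,i},Q_x)^p=5^{p/2}-\frac{K_i+h\,x^u_i}{k}\Big(5^{p/2}-(5-2/\sqrt T)^{p/2}\Big),$$
where $K_i=\sum_S(2|S|-1)$ does not depend on $x$. Also $W(P_{u,i},Q_x)\in[\sqrt3,\sqrt5]$ and $h/k\ge\gamma/4$. Hence $W(P_{u,i},Q_x)^z$ depends on $x$ only through $x_i^u$, and it drops by at least $c\gamma/\sqrt T$ when that bit changes from 0 to 1.

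Suppose a coreset omits $M$ of the $NT$ inputs. Let $x$ be the indicator of the omitted inputs. The coreset assigns the same value to $Q_x$ and $Q_0$, while their true costs differ by at least $cM\gamma/\sqrt T$. Each true cost is at most $5^{z/2}NT$. Thus
$$M\le C_0\,\varepsilon\sqrt T\,\gamma^{-1}NT$$
for a constant $C_0$. Choose $T=\lfloor(\gamma/(2C_0\varepsilon))^2\rfloor\ge1$. The coreset then keeps at least $NT/2\ge cN\gamma^2\varepsilon^{-2}$ inputs. ∎

### 3.2 The codes

We use Reed–Muller codes and multiplicity codes [KSY], and include the short argument.

**Lemma 6.** Let $q=2^a$, and let $D,s,H$ be positive integers with $H\le q$ and $D(H-1)<s(q-1)$. There is a code with
$$N=H^D,\qquad L=a\binom{D+s-1}{D}q^D,\qquad h=q^{D-1}.$$

**Proof.** Fix $X\subseteq\mathbb F_q$ of size $H$, and view a message as a function $X^D\to\{0,1\}$. Interpolate it by a polynomial $f$ of total degree at most $D(H-1)$. The codeword lists all Hasse derivatives of $f$ of order less than $s$ at all points of $\mathbb F_q^D$. Each value is written in a fixed basis over $\mathbb F_2$.

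Fix $v\in X^D$ and a line through $v$. The symbols stored at the other $q-1$ points of the line linearly determine the derivatives of order less than $s$ of the restriction of $f$ at those points. The restriction has degree less than $s(q-1)$. By Hermite interpolation, $f(v)$ is a fixed $\mathbb F_q$-linear combination of these symbols.

Apply an $\mathbb F_2$-linear map $\mathbb F_q\to\mathbb F_2$ that sends 1 to 1. This expresses the message bit as the parity of a fixed set of bits stored on the punctured line. There are at least $q^{D-1}$ punctured lines through $v$, and they are disjoint. ∎

**Corollary 7.** For each $\beta\in(0,1)$ and all large $L$, there is an $(N,L,h)$-code with $N\ge L^{1-\beta}$ and $h\ge L/(\log L)^{O(1/\beta)}$.

**Proof.** Let $q=2^a$ be the least power of two that is at least $(2\log L)^{2/\beta}$. Let $D$ be maximal with $aq^D\le L$. Apply Lemma 6 with $s=1$ and $H=\lceil(q-1)/D\rceil\ge q^{1-\beta/2}$, and pad with zeros. Then $N\ge(L/(aq))^{1-\beta/2}$ and $h\ge L/(aq^2)$. ∎

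**Proof of Theorem 2.**

(a) Apply Lemma 6 with $a=D=\lfloor\sqrt{\log k}\rfloor-2$, $H=q$ and $s=D+1$. Since $2^{(D+2)^2}\le k<2^{(D+3)^2}$,
$$2L\le2^{D^2+3D}\le k,\qquad h/L\ge2^{-4D},\qquad N=2^{D^2}\ge k\,2^{-6D-9}.$$
Now apply Proposition 5.

(b) Apply Proposition 5 to the code of Corollary 7 with $L=\lfloor k/2\rfloor$ and parameter $\beta/2$. We may assume $\beta<1$.

(c) Efremenko [E] constructs linear codes over a fixed field of characteristic 2, with message length $N$ and length $L'=\exp\exp O(\sqrt{\log N\log\log N})$. Each message symbol is always recovered as a linear combination of a random triple of codeword symbols, and each of the three positions is uniformly distributed.

The union of a maximal disjoint family of decoding triples meets every decoding triple. By uniformity it has at least $L'/3$ elements, so the family has at least $L'/9$ members. Converting symbols to bits as in Lemma 6 gives $L=O(L')$ and $h=\Omega(L)$. The condition $2L\le k$ allows $\log N=\Omega((\log\log k)^2/\log\log\log k)$. Apply Proposition 5. ∎

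## 4. Proof of Theorem 3

### 4.1 Computing parities in fixed dimension

**Lemma 8.** Fix $d\ge3$. There is $C_d\ge1$ with the following property. Let $L\ge2$ be a power of two, and let $k\ge C_d(L\log L)^{(d+1)/(d-1)}$. Then there are $k$-point sets $Q_y$ and $P_{\mathcal S}$ in $\mathbb R^d$, indexed by $y\in\{0,1\}^L$ and by families $\mathcal S$ of disjoint nonempty subsets of $[L]$, such that
$$\mathcal M(P_{\mathcal S},Q_y)=K_{|\mathcal S|}-\frac14\sum_{S\in\mathcal S}(-1)^{y(S)}\le C_dL\log L .$$
The number $K_{|\mathcal S|}$ depends on $(\mathcal S,y)$ only through $|\mathcal S|$.

**Proof.**

*Step 1: a network.* A *switch* has two inputs and two outputs, each pair labelled 0 and 1. In state $b$ it connects input $a$ to output $a\oplus b$.

Take $L$ switches, called Q-switches, with states $y_1,\dots,y_L$. Feed their $2L$ outputs back to their $2L$ inputs through a Beneš network [Be]. This is a fixed layered network of $O(L\log L)$ switches whose states can realize any permutation. Call these the P-switches. In total there are $V=O(L\log L)$ switches, and fixed *wires* match all outputs to all inputs.

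Set the P-switches as a function of $\mathcal S$. For $S=\{j_1,\dots,j_r\}\in\mathcal S$, route output $a$ of Q-switch $j_t$ to input $a$ of Q-switch $j_{t+1}$, cyclically. Route every other Q-switch to itself.

The network now splits into directed cycles. The two inputs of $j_1$ lie on different cycles if $y(S)=0$, and on the same cycle if $y(S)=1$. Different sets $S$ use different cycles.

*Step 2: a layout.* Let $R$ be the least even integer with $R^{d-1}\ge4V$, and let $\Gamma=\{0,2,\dots,2R-2\}^{d-1}$. Partition $\Gamma$ into the corner sets of squares of side 2 parallel to the first two axes. Give each switch its own square, with its inputs at two opposite corners and its outputs at the other two. Each connection made by a switch is then a side of its square. Call the last coordinate of $\mathbb R^d$ the height. Put Q-switches at height 0 and P-switches at height $-1$.

We draw the wires as vertex-disjoint paths in the lattice $\mathbb Z^d$, each of length $O_d(R)$. From each corner of each switch, raise a vertical strand to height 4. Any permutation of the grid $\Gamma$ can be carried out in $O(dR)$ rounds of disjoint swaps of neighbours [ACG]. Choose a permutation that makes the two ends of each wire neighbours.

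Implement each round in a new slab of thickness 4, measuring heights from the bottom of the slab. To swap $u$ and $u+2e$, where $e$ is a coordinate vector, choose another horizontal coordinate vector $e'$. This is possible because $d\ge3$. The strands move vertically, except as follows:

* the strand at $u$ steps to $u+e'$ at height 1;
* the strand at $u+2e$ moves to $u$ at height 2;
* the first strand moves through $u+e'+e$ and $u+e$ to $u+2e$ at height 3.

All auxiliary columns lie in $u+\{0,1\}^{d-1}$, so different swaps do not meet. At the top, join the two strands of each wire by a straight segment.

*Step 3: the point sets.* Put $\xi=1/(R+1)$. Colour $v\in\xi\mathbb Z^d$ with P if $\sum_iv_i/\xi$ is even, and with Q otherwise. The *wire points* are the points of $\xi\mathbb Z^d$ on the wires, including their ends. Colours alternate along each wire. Since $R+1$ is odd, corners of Q-switches have colour P, and corners of P-switches have colour Q.

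For each connection made by a switch, put a *switch point* at the midpoint of the corresponding side. Its colour is P for a P-switch and Q for a Q-switch. Colours now alternate around every cycle.

For each $S=\{j_1,\dots,j_r\}\in\mathcal S$, move two P-points along their sides:

* on the route into input 0 of $j_1$, move the last switch point forward by $1/8$, and call it $p_S^+$;
* on the route into input 1 of $j_1$, move the last switch point backward by $1/8$, and call it $p_S^-$.

Let $P_{\mathcal S}$ and $Q_y$ be the two colour classes. The first depends only on $\mathcal S$ and the second only on $y$. They have the same fixed size
$$O_d(VR^2)=O_d\big((L\log L)^{(d+1)/(d-1)}\big).$$
Adding the same sufficiently distant points to both brings the size to $k$ without changing the matching cost. We ignore these points below.

*Step 4: a matching.* Define $\phi=\xi^2/2$ on wire points, $\phi=1-\xi^2/2$ on unmoved switch points, and $\phi=65/64-\xi^2/2$ on moved points. The sum $\Phi$ of all these values depends only on $|\mathcal S|$ and is $O_d(V)$.

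For a P-point $v$ and a Q-point $v'$, define the reduced cost
$$\bar c(v,v')=|v-v'|^2-\phi(v)-\phi(v').$$
The cost of a perfect matching is $\Phi$ plus its reduced cost. Consecutive points on a cycle have reduced cost 0, except at moved points. The point $p_S^\pm$ has reduced cost $\mp1/4$ with its successor and $\pm1/4$ with its predecessor.

On each cycle we may match all P-points to their successors, or all to their predecessors. If $y(S)=0$, then $p_S^+$ and $p_S^-$ lie on different cycles, and we achieve reduced cost $-1/2$ on those cycles. If $y(S)=1$, we achieve 0. Hence
$$\mathcal M(P_{\mathcal S},Q_y)\le\Phi-\tfrac12\,\#\{S\in\mathcal S:y(S)=0\}.\tag{5}$$

*Step 5: optimality.* Define a dual solution $\psi$, equal to zero except as follows.

* If $y(S)=0$, set $\psi(p_S^\pm)=-1/4$.
* If $y(S)=1$, set $\psi(p_S^\pm)=1/4$. On the directed arc strictly after $p_S^+$ and strictly before $p_S^-$, set $\psi=1/2$ on P-points and $\psi=-1/2$ on Q-points.

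Each such arc consists of whole wires and unmoved switch points, and has one more Q-point than P-points. So $\sum\psi=-\frac12\#\{S:y(S)=0\}$. Equality in (5) follows once we show that
$$\bar c(v,v')\ge\psi(v)+\psi(v')$$
for every P-point $v$ and Q-point $v'$. The right side is always at most $1/2$. There are five cases.

1. *Consecutive points on a cycle.* The inequality follows from the values in Step 4.
2. *Points on the same wire.* Their distance is at least $\xi$, so $\bar c\ge0$. The right side is 0.
3. *Points on different wires.* Their distance is at least 1, so $\bar c\ge1-\xi^2>1/2$.
4. *A switch point and a wire point on the initial vertical strand above an end of its side.* The wire point has the same colour, $\phi$ and $\psi$ as that end, and it is no closer to the switch point. So case 1 applies.
5. *Any other pair.* One point is a switch point. The other lies in a different square, or above a different point of $\Gamma$, or at height at least 4. Their distance is at least 2, so $\bar c\ge4-65/32>1/2$.

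This proves the lemma with $K_{|\mathcal S|}=\Phi-|\mathcal S|/4$. ∎

### 4.2 Gaining the factor $\varepsilon^{-2}$

Orthogonal copies are unavailable in fixed dimension, so we use parities of several message bits instead.

Assume $\beta<1/4$. Put $\theta=\frac{d-1}{d+1}\ge\frac12$ and $s=\lceil8A\rceil$. Let $L$ be the largest power of two allowed by Lemma 8, so $L=\Theta_d(k^\theta/\log k)$. Put $\Lambda=C_dL\log L$. Corollary 7 gives a code $E$ of length $\lfloor L/(s+1)\rfloor$ with
$$N\ge k^{\theta-\beta/2}\ge k^{1/4},\qquad(\log k)^{-O(1)}\le\gamma:=h/\Lambda\le1 .$$
Set $T=\lfloor2^{-s}(\gamma/(8\varepsilon))^2\rfloor$. If $B$ is large enough, then $1\le T\le k^{2A}\le N^s$. Fix $\mathcal T\subseteq[N]^s$ of size $T$.

*Queries.* For messages $x^0,\dots,x^s$, use $Q_y$ with $y=(E(x^0),\dots,E(x^s))$, padded with zeros. Write $\sigma^u_i=(-1)^{x^u_i}$.

*Inputs.* For $i\in[N]$ and $t\in\mathcal T$, define a family of $h$ disjoint sets. Its $l$-th set is the union of the $l$-th recovery sets of $i,t_1,\dots,t_s$, taken in blocks $0,1,\dots,s$ respectively. Let $P_{i,t}$ be the corresponding pattern. Lemma 8 gives
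$$\mathcal M(P_{i,t},Q_y)=K_h-\frac h4\,\sigma_i^0\chi_t\le\Lambda,\qquad\text{where }\chi_t=\sigma^1_{t_1}\cdots\sigma^s_{t_s}.$$

Let $w$ be an $\varepsilon$-coreset for these $NT$ inputs, and put $a_{i,t}=w_{i,t}-1$. Its error on each of our queries is at most $\varepsilon\Lambda NT$. Subtracting the errors for $\sigma^0$ and $-\sigma^0$ gives, for every choice of signs,
$$\Big|\sum_i\sigma_i^0\sum_ta_{i,t}\chi_t\Big|\le\frac{4\varepsilon NT}\gamma .\tag{6}$$

Choose $\sigma^1,\dots,\sigma^s$ uniformly at random. Khintchine's inequality states that $\mathbb E|\sum_j\sigma_jb_j|\ge2^{-1/2}\|b\|_2$. If random variables $X_j$ are independent of the signs $\sigma_j$, then this inequality and convexity of the norm give
$$\mathbb E\Big|\sum_j\sigma_jX_j\Big|\ge2^{-1/2}\Big(\sum_j(\mathbb E|X_j|)^2\Big)^{1/2}.$$
Let $M_i\le T$ be the number of omitted inputs with first index $i$. Induction on $s$ yields
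$$\mathbb E\Big|\sum_ta_{i,t}\chi_t\Big|\ge2^{-s/2}\Big(\sum_ta_{i,t}^2\Big)^{1/2}\ge2^{-s/2}\sqrt{M_i}\ge2^{-s/2}\frac{M_i}{\sqrt T}.$$
In (6), let each $\sigma_i^0$ be the sign of its inner sum, and take expectations. We obtain
$$\sum_iM_i\le\frac{4\cdot2^{s/2}\varepsilon\sqrt T}{\gamma}\,NT\le\frac{NT}2 .$$
So the coreset has size at least $NT/2$. For large $k$, this is at least $k^{\theta-\beta}\varepsilon^{-2}$. ∎

## 5. What remains open

For constant $\varepsilon$, our bounds place the optimal size between $(\log k)^{\omega(1)}$ and $O(k\log k)$. Proposition 5 shows that a large improvement of the upper bound would have consequences in coding theory. Binary linear locally decodable codes with a constant number of queries and constant error tolerance have $h=\Omega(L)$ disjoint recovery sets per bit [KT]. So coresets of size $k^{o(1)}$ for every fixed $\varepsilon$ would force all such codes to have superpolynomial length, which is a long-standing open problem.

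The correct exponent of $k$ in fixed dimension also remains open, and Theorem 3 does not cover the plane. Our lower bounds concern reweighted subsets of the input, as in [DL]. They do not cover summaries made of new patterns.

## References

* [ACG] N. Alon, F. Chung, R. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.*, 1994.
* [ANN] A. Andoni, A. Naor, O. Neiman. Snowflake universality of Wasserstein spaces. arXiv:1509.08677.
* [B+] V. Braverman, V. Cohen-Addad, S. Jiang, R. Krauthgamer, C. Schwiegelshohn, M. Toftrup, X. Wu. The power of uniform sampling for coresets. FOCS 2022.
* [BDG] J. Briët, Z. Dvir, S. Gopi. Outlaw distributions and locally decodable codes. ITCS 2017.
* [Be] V. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic.* Academic Press, 1965.
* [BJKW] V. Braverman, S. Jiang, R. Krauthgamer, X. Wu. Coresets for clustering in excluded-minor graphs and beyond. SODA 2021.
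* [CLSS] V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for k-median and k-means coresets. STOC 2022.
* [DL] H. Ding, M. Liu. On geometric prototype and applications. arXiv:1804.09655.
* [E] K. Efremenko. 3-query locally decodable codes of subexponential length. *SIAM J. Comput.*, 2012.
* [FVY] A. Fazeli, A. Vardy, E. Yaakobi. Codes for distributed PIR with low storage overhead. ISIT 2015.
* [HHLX] J. Hu, L. Huang, J. Li, B. Xu. Tight coreset bounds for (k,z)-clustering in Euclidean and doubling metrics. arXiv:2610.34373.
* [ISZ] Z. Izzo, S. Silwal, S. Zhou. Dimensionality reduction for Wasserstein barycenter. arXiv:2110.08991.
* [KSY] S. Kopparty, S. Saraf, S. Yekhanin. High-rate codes with sublinear-time decoding. *J. ACM*, 2014.
* [KT] J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.
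* [LS] M. Langberg, L. Schulman. Universal ε-approximators for integrals. SODA 2010.
* [NN] S. Narayanan, J. Nelson. Optimal terminal dimensionality reduction in Euclidean space. STOC 2019.
* [PSS] M. Prabhu, C. Schwiegelshohn, S. Shyam. The price of capacities for clustering coresets. arXiv:2612.07399.
* [vH] R. van Handel. Chaining, interpolation, and convexity. *J. Eur. Math. Soc.*, 2018.
* [VY] E. Verbin, W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
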